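\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\renewcommand{\k}{\Bbbk}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\sA}{{\mathsf a}}
\newcommand{\sB}{{\mathsf b}}
\newcommand{\sC}{{\mathsf c}}
\newcommand{\sD}{{\mathsf d}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\str}{str}
\newcommand{\proof}{\noindent{\it Proof. }}
\newcommand{\qed}{\hfill\rule{1.5mm}{1.5mm}\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\bf Straightening laws and degenerations of quantum Richardson varieties of arbitrary type.}
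\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rigal and Zadunaisky showed that quantum Richardson varieties in type A grassmannians obey a symmetric straightening law and degenerate to quantum toric varieties generated in degree one. We determine how much of this holds in general. For every symmetrizable Kac--Moody algebra, every dominant weight, every field and every non-zero $q$, a quantum Richardson variety has a symmetric quadratic straightening law, is Koszul, and degenerates in degree one to a union of normal quantum toric varieties. For minuscule weights there is an irreducible degeneration. In general there is none: when $q$ is not a root of unity, a five-dimensional quantum Richardson variety of type $B_3$ has no toric degeneration generated in degree one.
\end{abstract}

\section*{Introduction.}

Standard monomial theory describes the homogeneous coordinate ring of a Richardson variety by means of its generators of degree one. In arbitrary type, the generators are indexed by Lakshmibai--Seshadri paths. Standard monomial bases and quadratic relations were obtained by Littelmann [Li4] and by Lakshmibai and Littelmann [LLit]. Chiriv\`\i\ [Ch] deduced degenerations of Schubert varieties to unions of toric varieties, which Chiriv\`\i, Fang and Littelmann [CFL1], [CFL2] later explained in terms of valuations. Degenerations of a different kind, whose generators may have any degree, come from canonical bases: see Caldero [C] for Schubert varieties and Morier-Genoud [M] for Richardson varieties.

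On the quantum side, standard monomials for a transcendental parameter $q$ go back to Lakshmibai and Reshetikhin [LRes]. Lenagan and Rigal [LR] introduced quantum graded algebras with a straightening law (A.S.L.) to study quantum grassmannians, and Kolb [Ko] extended their approach to minuscule weights. For Richardson varieties in type A grassmannians, Rigal and Zadunaisky [RZ1] proved two things, over any field and for any $q\neq0$. First, the quantum minors obey a \emph{symmetric} straightening law. Second, a filtration turns these same generators into those of a quantum toric algebra. In [RZ2] they quantised Caldero's degeneration of Schubert varieties, in finite type and for $q$ not a root of unity. That construction gives no control on the degrees of the generators or of the relations.

It is natural to ask whether both statements of [RZ1] hold for all quantum Richardson varieties. This paper answers the question. Let $\mathfrak g$ be a symmetrizable Kac--Moody algebra, $\lambda$ a dominant weight and $[v,w]$ a Bruhat interval in $W/W_\lambda$. Let $R^v_w$ be the quantum homogeneous coordinate ring of the corresponding Richardson variety, for the embedding given by $\lambda$. The first three results below hold over any field and for any $q\ne0$, roots of unity included.

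\begin{enumerate}
\item The algebra $R^v_w$ has a basis of standard monomials in its elements of degree one, with symmetric straightening and commutation relations. These relations form a quadratic Gr\"obner basis, so $R^v_w$ is Koszul (Theorem \ref{thm-law}).
\item It degenerates to an algebra generated in degree one which is a union of normal quantum toric varieties, one for each maximal chain of $[v,w]$ (Theorem \ref{thm-semitoric}).
\item If $\lambda$ is minuscule, it also degenerates to a single quantum toric variety generated in degree one (Theorem \ref{thm-minuscule}). For type A grassmannians, this is the degeneration of [RZ1].
\item In general, the union in point 2 cannot be replaced by a single toric variety. A counterexample exists in type $B_3$ for every $q$ which is not a root of unity (Theorem \ref{thm-no}).
\end{enumerate}

The straightening law rests on the triangularity of canonical bases of tensor products, due to Lusztig [Lu] and, in Kac--Moody type, to Bao and Wang [BW]. For point 2 we adopt from [CFL1] the idea of taking a minimum of valuations attached to maximal chains. There, these valuations are orders of vanishing along subvarieties. Here we read all of them off a single Feigin homomorphism [Be], and we replace the normality of Schubert varieties by a divisibility lemma based on Caldero's leading terms. The obstruction in point 4 comes from the fact that a valuation takes the same value on $xy$ and on $yx$. When $q^2\neq1$ this forces inequalities between the values of the generators, and in our example they are incompatible.

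Two limits of point 4 should be stressed. It says nothing about toric degenerations that need generators of higher degree. Also, when $q$ is a root of unity with $q^2\ne1$, we exclude only the degenerations that respect the weight grading.

Section \ref{sec-reminder} collects the facts we need on paths and canonical bases. Sections \ref{sec-law} to \ref{sec-no} prove the four results, in the order above.

\paragraph{\em Notation and conventions.}
We fix a field $\k$ and $q\in\k^*$, and write $q^\bullet$ for an unspecified integer power of $q$. The simple roots $\alpha_i$ ($i\in I$) are linearly independent, $W$ is the Weyl group and $P_+$ is the set of dominant integral weights. The invariant form is normalised so that each $(\alpha_i,\alpha_i)/2$ is a positive integer. On the root lattice, $\le$ is the product order. A \emph{weight vector} is an element that is homogeneous for both the degree and the weight.

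\section{Reminder on paths and canonical bases.}\label{sec-reminder}

\paragraph{\em Paths.}
Let $\lambda\in P_+$, and let $W^\lambda$ be the set of minimal representatives of $W/W_\lambda$, with the Bruhat order. It is graded by the length. If $\tau=s_\beta\sigma$ covers $\sigma$ in $W^\lambda$, their \emph{bond} is the positive integer $b(\sigma,\tau)=|\langle\tau\lambda,\beta^\vee\rangle|$.

A \emph{path of degree $n\in\N$} is a function $\pi:W^\lambda\to\Q_{\ge0}$ with sum $n$, supported on some saturated chain $\tau_r>\dots>\tau_0$ such that
\begin{equation}\label{eq-LS}
b(\tau_{j-1},\tau_j)\,\bigl(\pi(\tau_j)+\dots+\pi(\tau_r)\bigr)\in\Z\qquad(1\le j\le r).
\end{equation}
These are the Lakshmibai--Seshadri paths of shape $n\lambda$ of [Li1], recorded by the time spent in each direction. The weight of $\pi$ is $\wt\pi=\sum\pi(\tau)\tau\lambda$. We write $\iota(\pi)$ and $\phi(\pi)$ for the largest and smallest elements of its support. An element $\tau\in W^\lambda$ is identified with the path of degree one supported on $\{\tau\}$.

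A sequence $(\pi_1,\dots,\pi_n)$ of paths of degree one is \emph{standard} if $\phi(\pi_j)\ge\iota(\pi_{j+1})$ for all $j<n$. Cutting a path at integer times shows that every path of degree $n$ is the sum of a unique standard sequence. Conversely, every such sum is a path.

\paragraph{\em Canonical bases.}
Let $U$ be the quantised enveloping algebra of $\mathfrak g$ over $\Q(t)$. The element $K_i$ acts on a vector of weight $\theta$ by $t^{(\alpha_i,\theta)}$, and
\[
\Delta(F_i)=F_i\otimes1+K_i\otimes F_i,\qquad \Delta(E_i)=E_i\otimes K_i^{-1}+1\otimes E_i .
\]
For $\mu\in P_+$, let $V(\mu)$ be the simple module with highest weight vector $u_\mu$ and canonical basis $\{G(b),\ b\in B(\mu)\}$. Let $\{p_b\}$ be the dual basis. For $b\in B(\mu)$, put $\delta(b)=\mu-\wt b$, and let $|b|$ be the height of $\delta(b)$. We use the following results.

\medskip\noindent
{\bf (B1)} [K1]. The embedding $V(\mu+\mu')\to V(\mu)\otimes V(\mu')$ induces an inclusion $B(\mu+\mu')\subseteq B(\mu)\otimes B(\mu')$. If we write $G(d)=\sum\gamma^d_{b,c}\,G(b)\otimes G(c)$, then $\gamma^d_{b,c}\in\Z[t]$. Its constant term is $1$ if $d=b\otimes c$, and $0$ otherwise.

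\medskip\noindent
{\bf (B2)} [K3]. Let $u_{w\mu}$ be the canonical basis vector of weight $w\mu$. The Demazure modules $V_w(\mu)=U^+u_{w\mu}$ and $V^v(\mu)=U^-u_{v\mu}$ are spanned by the $G(b)$ for $b$ in subsets $B_w(\mu)$ and $B^v(\mu)$. If $s_iw<w$, then $V_w(\mu)=\sum_aF_i^{(a)}V_{s_iw}(\mu)$ and $\tilde e_i^{\max}B_w(\mu)\subseteq B_{s_iw}(\mu)$.

\medskip\noindent
{\bf (B3)} [K2]. The linear form $p_b\circ F_i^{(a)}$ is zero if $a>\varepsilon_i(b)$, and equals $p_{\tilde e_i^{\max}b}$ if $a=\varepsilon_i(b)$.

\medskip\noindent
{\bf (B4)} [Li1], [Li2], [K4]. The crystal $B(n\lambda)$ is the set of paths of degree $n$, and its inclusion in $B(\lambda)^{\otimes n}$ is the decomposition into a standard sequence. For $v,w\in W^\lambda$ and $n\geq1$, the subsets $B_w(n\lambda)$ and $B^v(n\lambda)$ are defined by $\iota(\pi)\le w$ and $\phi(\pi)\ge v$. For $N\ge1$, we have $\varepsilon_i(N\pi)=N\varepsilon_i(\pi)$ and $\tilde e_i^{\max}(N\pi)=N\tilde e_i^{\max}\pi$.

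\medskip
The next lemma is known in essence ([Lu; 27.3], [BW]). We prove it in the form we need. The bar denotes the involution $t\mapsto t^{-1}$.

\begin{lemma} -- \label{lem-triangular}
Let $d=d_1\otimes d_2\in B(\mu+\mu')$.\\
(i) We have $\gamma^d_{d_1,d_2}=1$. If $\gamma^d_{b,c}\ne0$ and $(b,c)\ne(d_1,d_2)$, then $\delta(d_1)>\delta(b)$ and $\delta(d_2)<\delta(c)$.\\
(ii) For all $b\in B(\mu)$ and $c\in B(\mu')$, we have $\gamma^d_{c,b}=t^{(\mu,\mu')-(\wt b,\wt c)}\,\overline{\gamma^d_{b,c}}$.
\end{lemma}

\proof (i) Let $\Theta=1+\sum_{\beta>0}\Theta_\beta$ be the quasi-$R$-matrix [Lu; 4.1.2]. With our coproduct, $\Theta_\beta\in U^+_\beta\otimes U^-_{-\beta}$. The antilinear map $\Psi(x\otimes y)=\Theta(\bar x\otimes\bar y)$ commutes with the $F_i$ and fixes $u_\mu\otimes u_{\mu'}$, so it fixes $G(d)$. Take $(b,c)$ with $\gamma^d_{b,c}\ne0$ and $\delta(b)$ maximal. The coefficient of $G(b)\otimes G(c)$ in $\Psi G(d)$ is then $\overline{\gamma^d_{b,c}}$. Hence $\gamma^d_{b,c}$ is a bar-invariant element of $\Z[t]$, that is, a constant. By (B1), $(b,c)=(d_1,d_2)$ and the constant is $1$. So $(d_1,d_2)$ is the only maximal pair, which gives the first inequality. The second follows by comparing weights.

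(ii) Define an antilinear map by $\psi(x\otimes y)=t^{(\mu,\mu')-(\wt x,\wt y)}\,\bar y\otimes\bar x$. The formula for $\Delta(F_i)$ shows that $\psi$ commutes with the $F_i$, and $\psi(u_\mu\otimes u_{\mu'})=u_{\mu'}\otimes u_\mu$. So $\psi$ sends the image of $G(d)$ in $V(\mu)\otimes V(\mu')$ to its image in $V(\mu')\otimes V(\mu)$. \qed

\section{A straightening law for quantum Richardson varieties.}\label{sec-law}

Let $\bA=\bigoplus_{\mu\in P_+}\bA_\mu$, where $\bA_\mu$ has $\k$-basis $\{p_b,\ b\in B(\mu)\}$ and
\[
p_bp_c=\sum_d\gamma^d_{b,c}(q)\,p_d .
\]
Thus $\bA_\mu$ is the graded dual of the Weyl module at the parameter $q$, and the product is dual to the embeddings of (B1). We put $\wt p_b=\wt b$, and write $p_{\tau\mu}$ for the basis element of $\bA_\mu$ of weight $\tau\mu$.

Let $I_w$ be the span of the $p_b$ with $b$ in no $B_w(\mu)$, and define $I^v$ in the same way from the $B^v(\mu)$. These are two-sided ideals, because $V_w(\mu+\mu')\subseteq V_w(\mu)\otimes V_w(\mu')$ and likewise for $V^v$. Fix $\lambda\in P_+$ and put $A=\bigoplus_{n\geq 0}\bA_{n\lambda}$. We use the same symbols $I_w$ and $I^v$ for the intersections of these ideals with $A$.

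\begin{definition} --
For $v\le w$ in $W^\lambda$, the quantum Richardson variety attached to $(\lambda,v,w)$ is the graded algebra $R^v_w=A/(I^v+I_w)$.
\end{definition}

Let $\cB$ be the set of paths supported in $[v,w]$, and $\cB_n$ the finite subset of those of degree $n$. By (B4), the $p_\pi$ with $\pi\in\cB$ form a basis of $R^v_w$. If $\mathfrak g=\mathfrak{sl}_n$ and $\lambda$ is fundamental, then $A$ is the quantum grassmannian (up to replacing $q$ by $q^{-1}$), the $p_\tau$ are the quantum minors, and $R^v_w$ is the algebra studied in [RZ1].

\begin{lemma} -- \label{lem-normal}
Let $\mu,\mu'\in P_+$, let $\tau,v,w\in W$, and let $f\in\bA_{\mu'}$ be a weight vector.\\
(i) $p_{\tau\mu}\,p_{\tau\mu'}=p_{\tau(\mu+\mu')}$.\\
(ii) $f\,p_{w\mu}\equiv q^{(\mu,\mu')-(w\mu,\wt f)}\,p_{w\mu}f$ modulo $I_w$.\\
(iii) $p_{v\mu}f\equiv q^{(\mu,\mu')-(v\mu,\wt f)}\,f\,p_{v\mu}$ modulo $I^v$.\\
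(iv) For $v\le w$ in $W^\lambda$ and $\pi\in\cB$, we have $p_wp_\pi=p_{w+\pi}$ in $R^v_w$. Hence $p_w$ is normal and regular in $R^v_w$, and $p_w^mR^v_w$ is spanned by the $p_\pi$ with $\pi(w)\ge m$.
\end{lemma}

\proof The weight $\tau(\mu+\mu')$ has multiplicity one in $V(\mu)\otimes V(\mu')$, which gives (i). Let $d=d_1\otimes d_2\in B_w(\mu+\mu')$. Since $G(d)\in V_w(\mu)\otimes V_w(\mu')$ and $\gamma^d_{d_1,d_2}=1$, we have $d_1\in B_w(\mu)$. So $\delta(d_1)\le\delta(b)$, where $b\in B(\mu)$ is the element of weight $w\mu$. By Lemma \ref{lem-triangular}(i), $\gamma^d_{b,c}$ is $1$ if $d=b\otimes c$ and $0$ otherwise. Together with Lemma \ref{lem-triangular}(ii) and (B4), this proves (ii) and (iv). The same argument applied to $d_2$ proves (iii). \qed

A \emph{standard monomial} of $R^v_w$ is a product $p_{\pi_1}\cdots p_{\pi_n}$, where $(\pi_1,\dots,\pi_n)$ is a standard sequence in $\cB_1$. Say that a standard pair $(\alpha,\beta)$ \emph{encloses} a pair $(\pi,\eta)$ if
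\[
\delta(\alpha)+\delta(\beta)=\delta(\pi)+\delta(\eta)\qquad\text{and}\qquad\delta(\beta)<\delta(\pi),\,\delta(\eta)<\delta(\alpha).
\]

\begin{theorem} -- \label{thm-law}
Let $\lambda\in P_+$ and let $v\le w$ in $W^\lambda$.\\
(i) The standard monomials form a basis of $R^v_w$.\\
(ii) Let $\pi,\eta\in\cB_1$. If neither $(\pi,\eta)$ nor $(\eta,\pi)$ is standard, then $p_\pi p_\eta$ is a linear combination of standard monomials $p_\alpha p_\beta$ such that $(\alpha,\beta)$ encloses $(\pi,\eta)$.\\
(iii) If $(\eta,\pi)$ is standard, then $p_\pi p_\eta-q^{(\lambda,\lambda)-(\wt\pi,\wt\eta)}p_\eta p_\pi$ is such a combination.\\
(iv) These relations form a quadratic Gr\"obner basis for $R^v_w$, and $R^v_w$ is a Koszul algebra.
\end{theorem}

\proof (i) Let $(\pi_1,\dots,\pi_n)$ be standard. By Lemma \ref{lem-triangular}(i) and induction on $n$,
\[
p_{\pi_1}\cdots p_{\pi_n}=p_{\pi_1+\dots+\pi_n}+\sum c_\zeta\,p_{\zeta_1+\dots+\zeta_n},
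\]
where the sum is over standard sequences $\zeta$ such that $(|\zeta_1|,\dots,|\zeta_n|)$ is lexicographically greater than $(|\pi_1|,\dots,|\pi_n|)$. The transition matrix to the basis $\{p_\pi,\ \pi\in\cB_n\}$ is therefore unitriangular.

(ii), (iii) Expand $p_\pi p_\eta$ in the $p_{\alpha+\beta}$, with $(\alpha,\beta)$ standard. By Lemma \ref{lem-triangular}(i), every term other than $(\pi,\eta)$ has $\delta(\alpha)>\delta(\pi)$. By Lemma \ref{lem-triangular}(ii), every term other than $(\eta,\pi)$ has $\delta(\alpha)>\delta(\eta)$. Moreover, if $(\eta,\pi)$ is standard, its coefficient is the power of $q$ given in (iii). So the expressions in (ii) and (iii) are combinations of elements $p_{\alpha+\beta}$ with $(\alpha,\beta)$ enclosing $(\pi,\eta)$. Finally, by Lemma \ref{lem-triangular}(i), $p_{\alpha+\beta}$ is a combination of standard monomials $p_{\alpha'}p_{\beta'}$ with $\delta(\alpha')\ge\delta(\alpha)$.

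(iv) Order the generators by decreasing height. If $(\pi,\eta)$ is not standard, the above expansion expresses $p_\pi p_\eta$ through standard monomials $p_\alpha p_\beta$ with $|\alpha|>|\pi|$. These are lexicographically smaller words. The words with no non-standard pair of adjacent letters are the standard monomials, and they form a basis. So the relations are a Gr\"obner basis and $R^v_w$ is a PBW algebra. It is Koszul by Priddy's theorem [PP; Ch.~4, Theo.~3.1]. \qed

\section{Semi-toric degeneration.}\label{sec-semitoric}

We describe degenerations by means of bases, in the manner of [RZ2].

\begin{definition} -- \label{def-degeneration}
Let $R$ be a connected graded algebra and $S$ a subset of a totally ordered abelian group. A degeneration of $R$ is a homogeneous basis $(f_s)_{s\in S}$ such that
\[
f_sf_{s'}\in c_{s,s'}f_{s+s'}+\sum_{s''>s+s'}\k f_{s''}\qquad(s,s'\in S),
\]
where $c_{s,s'}\in\k$, and $c_{s,s'}=0$ if $s+s'\notin S$. The associated graded algebra $\gr R$ has basis $(x_s)_{s\in S}$ and product $x_sx_{s'}=c_{s,s'}x_{s+s'}$. The degeneration is toric if all the $c_{s,s'}$ are non-zero. It is generated in degree one if $\gr R$ is.
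\end{definition}

In the toric case, $S$ is a monoid and $\gr R$ is a twisted monoid algebra of $S$.

\paragraph{\em Exponents.}
Fix $w\in W^\lambda$ and a reduced word $(i_1,\dots,i_\ell)$ for $w$. For $f\in A$ of degree $n$ and $a\in\N^\ell$, put
\[
f[a]=f\bigl(F_{i_1}^{(a_1)}\cdots F_{i_\ell}^{(a_\ell)}u_{n\lambda}\bigr).
\]
We call $a$ an \emph{exponent} of $f$ if $f[a]\neq0$. The $f[a]$ are the coefficients of the image of $f$ under the Feigin homomorphism. For $\pi\in B_w(n\lambda)$, let $\str\pi\in\N^\ell$ be the string of $\pi$. Its first entry is $\varepsilon_{i_1}(\pi)$, and the others form the string of $\tilde e_{i_1}^{\max}\pi$ for the word $(i_2,\dots,i_\ell)$. The map $\str$ is injective on $B_w(n\lambda)$, and $\str(N\pi)=N\str\pi$ by (B4).

\begin{lemma} -- \label{lem-exponents}
Let $f,g\in A$ be homogeneous.\\
(i) If $f,g\notin I_w$, then for any lexicographic order on $\N^\ell$ the least exponent of $fg$ is the sum of those of $f$ and $g$. The same holds for greatest exponents.\\
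(ii) For the usual lexicographic order, the greatest exponent of a non-zero combination $\sum_{\pi\in B_w(n\lambda)}c_\pi p_\pi$ is the greatest $\str\pi$ with $c_\pi\ne0$. The element $f$ has no exponent if and only if $f\in I_w$. The algebra $A/I_w$ is a domain.\\
(iii) The only exponent of $p_w$ is $m$, where $m_k=\langle s_{i_{k+1}}\cdots s_{i_\ell}\lambda,\alpha_{i_k}^\vee\rangle$.
\end{lemma}

\proof By (B2) and (B3), $\str\pi$ is the greatest exponent of $p_\pi$ when $\pi\in B_w(n\lambda)$, and elements of $I_w$ have no exponent. This gives the first two claims of (ii). The coproduct of divided powers gives $(fg)[c]=\sum_{a+b=c}q^\bullet f[a]\,g[b]$. This proves (i), and hence the last claim of (ii).

For (iii), put $w'=s_{i_1}w$. The form $p_w\circ F_{i_1}^{(a)}$ has weight $w'\lambda+(a-m_1)\alpha_{i_1}$. It is zero if $a>m_1$ and equals $p_{w'}$ if $a=m_1$. If $a<m_1$, it vanishes on $V_{w'}(\lambda)$, whose lowest weight is $w'\lambda$. We conclude by induction on $\ell$. \qed

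Suppose that some subword is a reduced word for $\tau\in W^\lambda$. Applying the lemma to that subword, we see that $f\in I_\tau$ if and only if no exponent of $f$ is supported on the subword.

Let $C$ be the set of positions $k$ such that deleting the $k$-th letter leaves a reduced word for an element $w_k\in W^\lambda$. The $w_k$ are the elements covered by $w$, and $b(w_k,w)=m_k$. For $f\notin I_w$ homogeneous, let $\ord_kf$ be the least $k$-th entry of an exponent of $f$. This function is additive on products, $\ord_kp_w=m_k$, and $\ord_kf>0$ if and only if $f\in I_{w_k}$.

\begin{lemma} -- \label{lem-divisibility}
Suppose $\ell\ge1$. If a weight vector $f\in A\setminus I_w$ satisfies $\ord_kf\ge m_k$ for all $k\in C$, then $f\in p_wA+I_w$.
\end{lemma}

\proof We work in the domain $D=A/I_w$, with $z=p_w$ and $P_k=I_{w_k}/I_w$.

1. \emph{Some product of the ideals $P_k$ lies in $zD$.} The ideal $Q=\bigcap_{k\in C}P_k$ is spanned by the $p_\eta$ with $\iota(\eta)=w$. Let $J_h$ be the sum of the right ideals $p_\pi D$, over $\pi\in B_w(\lambda)$ with $|\pi|\ge h$. By Lemma \ref{lem-triangular}(i) and descending induction on $h$, $J_h$ contains every $p_{d_1\otimes d_2}$ with $d_1$ of degree one and $|d_1|\ge h$. If $\pi\ne w$ and $\iota(\eta)=w$, then $\pi\otimes\eta$ is not a path, so the same lemma gives $p_\pi p_\eta\in J_{|\pi|+1}$. Hence $J_hQ\subseteq J_{h+1}$ for $h<|w|$. Now $Q\subseteq J_0$ and $J_{|w|}=zD$. So a power of $Q$ lies in $zD$, and the claim follows.

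2. Suppose that $f$ is a counterexample. Multiply $f$ on the right by weight vectors from the successive factors of the product of step 1, and stop just before reaching $zD$. We obtain a counterexample $f$ such that $fP_k\subseteq zD$ for some $k\in C$. Among the counterexamples with this property, and with the same degree and weight, choose $f$ whose greatest exponent $\str\pi$ is as small as possible.

Let $g\in P_k$ be a non-zero weight vector, and write $fg=zg'$. Then $\ord_kg'\ge\ord_kg>0$. Thus $fP_k\subseteq zP_k$. Since $fz=q^\bullet zf$, we get $f^NP_k\subseteq z^NP_k$ for all $N\geq1$. As $z\in P_k$, it follows that $f^N\in z^{N-1}D$.

The greatest exponent of $f^N$ is $\str(N\pi)$, so $p_{N\pi}$ occurs in $f^N$. By Lemma \ref{lem-normal}(iv), $N\pi(w)\ge N-1$. This holds for all $N$, so $\pi(w)\ge1$ and $p_\pi\in zD$. Subtracting a multiple of $p_\pi$ from $f$ gives a counterexample with the same property and a smaller greatest exponent. This contradicts the choice of $f$. \qed

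\paragraph{\em Valuations attached to chains.}
Fix a total order on $W^\lambda$ refining the Bruhat order. For functions $\pi,\eta:[e,w]\to\Q$, write $\pi<\eta$ if $\pi(\tau)<\eta(\tau)$ at the greatest $\tau$ where they differ.

Let $\fc$ be a maximal chain $w=\tau_\ell>\dots>\tau_0=e$ of $W^\lambda$, with bonds $b_j=b(\tau_{j-1},\tau_j)$. Reduced words for $\tau_{\ell-1},\dots,\tau_0$ are obtained by deleting letters one at a time, say at positions $k_\ell,\dots,k_1$. For $f\notin I_w$ homogeneous, let $\nu_\fc(f)$ be its least exponent for the lexicographic order that reads the positions $k_\ell,\dots,k_1$ in this order. If $f\notin I_{\tau_j}$, then $\nu_\fc(f)$ is supported on $\{k_1,\dots,k_j\}$. It is then computed from the subword for $\tau_j$, and depends only on $f$ modulo $I_{\tau_j}$.

In particular, $m^j=\nu_\fc(p_{\tau_j})$ is given by Lemma \ref{lem-exponents}(iii), applied to that subword. Compare the formulas for $m^j$ and $m^{j-1}$. The entries to the right of $k_j$ agree. The entry at $k_j$ is $b_j$ in $m^j$ and $0$ in $m^{j-1}$. The entries to the left differ by multiples of $b_j$, since the weights they are computed from differ by $b_j$ times a root. Hence
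\[
m^j-m^{j-1}=b_je_j,
\]
where $e_j\in\Z^\ell$ is supported on $\{k_1,\dots,k_j\}$ and has entry $1$ at $k_j$. The $e_j$ form a unitriangular basis of $\Z^\ell$.

Let $\cV_\fc(f)$ be the unique function $\pi:\fc\to\Q$ with sum $\deg f$ such that
\[
\nu_\fc(f)=\sum_j\pi(\tau_j)\,m^j=\sum_{j\ge1}b_j\bigl(\pi(\tau_j)+\dots+\pi(\tau_\ell)\bigr)e_j .
\]
It satisfies (\ref{eq-LS}), although its values may be negative, and $\pi(w)=\ord_{k_\ell}(f)/b_\ell$. In each degree, the passage from $\nu_\fc$ to $\cV_\fc$ preserves the order. So $\cV_\fc$ is a valuation on the homogeneous elements of $A/I_w$, and $\cV_\fc(p_\tau)=\tau$ for $\tau\in\fc$. If $\cV_\fc(f)=\cV_\fc(g)$, then $\cV_\fc(f-cg)>\cV_\fc(f)$ for some scalar $c$. (The value at $0$ is $\infty$.) Put
\[
\cV(f)=\min_\fc\cV_\fc(f).
\]
Then $\cV(fg)\ge\cV(f)+\cV(g)$ and $\cV(f^N)=N\cV(f)$. For $f$ and $g$ of the same degree, $\cV(f+g)\ge\min\{\cV(f),\cV(g)\}$.

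Let $w\ge\sigma_1>\dots>\sigma_r$ in $W^\lambda$, and let $a_1,\dots,a_r$ be positive integers. Say that a weight vector $f$ has \emph{type} $\sum a_j\sigma_j$ if there are weight vectors $f_0=f,f_1,\dots,f_r$ such that
\begin{equation}\label{eq-type}
f_{j-1}\equiv p_{\sigma_j}^{a_j}f_j\pmod{I_{\sigma_j}}\quad(1\le j\le r),\qquad f_r\in\k^*.
\end{equation}

\begin{lemma} -- \label{lem-key}
Let $f\in A\setminus I_w$ be a weight vector and let $\pi=\cV(f)$.\\
(i) For some $N\ge1$, the power $f^N$ has type $N\pi$.\\
(ii) For every maximal chain $\fc$ containing the support of $\pi$, we have $\cV_\fc(f)=\pi$. The function $\pi$ is a path with the same degree and weight as $f$.\\
(iii) If $f\in I^v$, then $\phi(\pi)\not\ge v$.
\end{lemma}

\proof (i) We use induction on $\ell$, for all reduced words at once. The cases $\ell=0$ and $\deg f=0$ are clear. Otherwise, put $h=\min_{k\in C}\ord_k(f)/m_k$ and choose $N$ with $Nh\in\N$. Repeated use of Lemma \ref{lem-divisibility} gives $f^N\equiv p_w^{Nh}g$ modulo $I_w$, where $g$ is a weight vector lying outside some $I_{w_k}$. Thus $N\cV(f)=Nh\cdot w+\cV(g)$.

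For a chain $\fc$ through $w_k$, the value of $\cV_\fc(g)$ at $w$ is positive if $g\in I_{w_k}$, and zero otherwise. So $\cV(g)$ is attained on a chain through some $w_k$ with $g\notin I_{w_k}$. It then equals the value at $g$ of the function $\cV$ attached to $w_k$ and its subword. By induction, some power $g^M$ has type $M\cV(g)$, supported in $[e,w_k]$. By Lemma \ref{lem-normal}(ii), $f^{NM}\equiv q^\bullet p_w^{NMh}g^M$ modulo $I_w$. So $f^{NM}$ has type $NM\pi$.

(ii) Take $f_0=f^N$ in (\ref{eq-type}). Each $A/I_{\sigma_j}$ is a domain, and $I_{\sigma_j}\subseteq I_{\sigma_{j+1}}$. Descending induction on $j$ therefore shows that neither $f_j$ nor $f_{j-1}$ lies in $I_{\sigma_j}$. If $\fc$ contains all the $\sigma_j$, it follows that $\cV_\fc(f_{j-1})=a_j\sigma_j+\cV_\fc(f_j)$. Summing over $j$ gives $\cV_\fc(f)=\pi$. So $\pi$ satisfies (\ref{eq-LS}). It is non-negative by (i), and its degree and weight are read off (\ref{eq-type}).

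(iii) Suppose that $\sigma_r\ge v$. Then $p_{\sigma_j}$ is regular in $R^v_{\sigma_j}$ for every $j$, by Lemma \ref{lem-normal}(iv). Starting from $f_0\in I^v$, we get $f_j\in I^v+I_{\sigma_j}$ for $j=1,\dots,r$ in turn. This is impossible, because $f_r$ is a non-zero scalar. \qed

For a maximal chain $\fc$ of $[v,w]$, let $S_\fc$ be the set of paths supported on $\fc$.

\begin{theorem} -- \label{thm-semitoric}
Let $\lambda\in P_+$ and let $v\le w$ in $W^\lambda$. The algebra $R^v_w$ has a degeneration $(f_\pi)_{\pi\in\cB}$, made of weight vectors, with the following properties.\\
(i) The scalar $c_{\pi,\eta}$ is non-zero if and only if the union of the supports of $\pi$ and $\eta$ is a chain.\\
(ii) The algebra $\gr R^v_w$ is generated in degree one.\\
(iii) Each $S_\fc$ is a normal affine monoid, and $\gr R^v_w$ maps onto a twisted monoid algebra of $S_\fc$. The kernels of these maps have zero intersection.\\
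In particular, the degeneration is toric when $[v,w]$ is a chain.
\end{theorem}

\proof Let $E$ be a weight space of $A/I_w$ in degree $n\geq1$. Suppose that $f,g\in E$ have the same value $\pi$ under $\cV$, and choose a chain $\fc$ containing the support of $\pi$. By Lemma \ref{lem-key}(ii), $\cV_\fc(f)=\cV_\fc(g)=\pi$, so $\cV_\fc(f-cg)>\pi$ for some scalar $c$. The same lemma now excludes $\cV(f-cg)=\pi$, so $\cV(f-cg)>\pi$. It follows that, on the non-zero elements of any subspace of $E$, the function $\cV$ takes as many values as the dimension of that subspace.

The values of $\cV$ on $E$ are paths of $B_w(n\lambda)$ with the weight of $E$. There are exactly $\dim E$ such paths, so all of them occur. Likewise, by Lemma \ref{lem-key}(iii), the values on the intersection of $E$ with the image of $I^v$ are exactly those of these paths with $\phi(\pi)\not\ge v$.

For each path $\pi$ supported in $[e,w]$, choose a weight vector $f_\pi$ with $\cV(f_\pi)=\pi$, and take it in $I^v$ when $\phi(\pi)\not\ge v$. These vectors form a basis of $A/I_w$, and those with $\pi\in\cB$ give a basis of $R^v_w$. The value of $\cV$ on a combination of $f_\zeta$ of one degree is the least $\zeta$ that occurs.

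We have $\cV(f_\pi f_\eta)\ge\pi+\eta$. If a maximal chain $\fc$ contains both supports, then $\cV_\fc(f_\pi f_\eta)=\pi+\eta$, so equality holds. Otherwise $\pi+\eta$ is not a path, and the inequality is strict. Passing to $R^v_w$, we obtain a degeneration satisfying (i). Point (ii) follows, since every path is the sum of a standard sequence.

By Lemma \ref{lem-key}(ii), a path satisfies (\ref{eq-LS}) on every saturated chain containing its support. So $S_\fc$ is the set of points of a lattice in the cone $\Q_{\ge0}^\fc$, and it is a normal affine monoid. The $x_\pi$ with $\pi\notin S_\fc$ span an ideal of $\gr R^v_w$. By (i), the quotient is a twisted monoid algebra of $S_\fc$. Every element of $\cB$ lies in some $S_\fc$, which completes (iii). \qed

\section{Toric degeneration in the minuscule case.}\label{sec-minuscule}

We say that $(\lambda,v,w)$ satisfies \emph{condition} (M) if $\cB_1=[v,w]$ and $\delta$ is an order isomorphism from $[v,w]$ onto a subset of $\Z^I$ that is closed under componentwise maximum and minimum.

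This holds for all $v\le w$ when $\lambda$ is minuscule. Indeed, all bonds are then $1$. Moreover $W^\lambda$ is the lattice of order ideals of a poset coloured by $I$, in which each colour class is a chain, and $\delta$ counts the elements of each colour in an ideal ([Pr], [St]).

Under (M), the interval $[v,w]$ is a distributive lattice. Its \emph{Hibi monoid} is the commutative monoid generated by $[v,w]$, with relations $\sigma+\tau=(\sigma\vee\tau)+(\sigma\wedge\tau)$. It embeds in a lattice, and each of its elements is the sum of a unique standard sequence [H].

\begin{theorem} -- \label{thm-minuscule}
Suppose that $(\lambda,v,w)$ satisfies condition (M).\\
(i) For $\sigma,\tau\in[v,w]$, the coefficient of $p_{\sigma\vee\tau}p_{\sigma\wedge\tau}$ in the standard expansion of $p_\sigma p_\tau$ is non-zero.\\
(ii) The standard monomials form a toric degeneration of $R^v_w$, generated in degree one and indexed by the Hibi monoid of $[v,w]$.\\
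(iii) The algebra $R^v_w$ is a domain and a symmetric quantum graded A.S.L., in the sense of {\rm[RZ1]}, on the opposite of the poset $[v,w]$.
\end{theorem}

\proof (i) By Lemma \ref{lem-triangular} and the proof of Theorem \ref{thm-law}, every term $p_\alpha p_\beta$ of the standard expansion of $p_\sigma p_\tau$ in $A$ has $\delta(\alpha)\ge\delta(\sigma)$ and $\delta(\alpha)\geq\delta(\tau)$. Hence $\delta(\alpha)\ge\delta(\sigma\vee\tau)$. A term that survives in $A/I_{\sigma\vee\tau}$ also has $\iota(\alpha)\le\sigma\vee\tau$, so $\alpha=\sigma\vee\tau$. Then $\beta$ has the extremal weight $(\sigma\wedge\tau)\lambda$, so $\beta=\sigma\wedge\tau$. Since $A/I_{\sigma\vee\tau}$ is a domain in which $p_\sigma$ and $p_\tau$ are non-zero, the coefficient of this term is non-zero.

(ii) Let $\Omega(\tau)$ be the sum of the squares of the coordinates of $\delta(\tau)$. It respects the defining relations of the Hibi monoid, so it extends to an additive function. Order the group of this monoid by $\Omega$, breaking ties by any total group order. Every term $p_\alpha p_\beta$ of the expansion of $p_\sigma p_\tau$ in $R^v_w$ satisfies
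\[
\delta(\alpha)\ge\delta(\sigma\vee\tau)\qquad\text{and}\qquad\delta(\alpha)+\delta(\beta)=\delta(\sigma)+\delta(\tau).
\]
By strict convexity, $\Omega(\alpha)+\Omega(\beta)\ge\Omega(\sigma)+\Omega(\tau)$, with equality only for $(\alpha,\beta)=(\sigma\vee\tau,\sigma\wedge\tau)$. The rewriting process of Theorem \ref{thm-law}(iv) terminates. By (i), it turns any product of generators into a non-zero multiple of the standard monomial with the same sum in the Hibi monoid, plus terms with larger $\Omega$. This is the claim.

(iii) An algebra with a toric degeneration is a domain, as one sees by looking at least terms. Under (M), a pair $(\alpha,\beta)$ that encloses $(\sigma,\tau)$ satisfies $\beta<\sigma,\tau<\alpha$. So points (i) to (iii) of Theorem \ref{thm-law} give the axioms of a symmetric quantum graded A.S.L. \qed

\section{An obstruction to toric degeneration in degree one.}\label{sec-no}

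In this section $\mathfrak g$ has type $B_3$, with $\alpha_1=\epsilon_1-\epsilon_2$, $\alpha_2=\epsilon_2-\epsilon_3$, $\alpha_3=\epsilon_3$ and $(\epsilon_j,\epsilon_j)=2$. The fundamental weights are $\omega_1,\omega_2,\omega_3$. We take
\[
\lambda=\rho=\omega_1+\omega_2+\omega_3,\qquad v=s_2,\qquad w=s_3s_2s_1s_3s_2s_3 .
\]
The corresponding Richardson variety lies in the full flag variety and has dimension five. Put $\cR=\bA/(I^v+I_w)$, so that $R=R^v_w$ is $\bigoplus_n\cR_{n\rho}$.

The weight $\omega_3$ is minuscule. For $x\in\{+,-\}^3$, let $[x]$ be the basis element of $\bA_{\omega_3}$ of weight $\frac12\sum x_j\epsilon_j$. Fixing one sign $x_j$ defines a \emph{face} of the cube $\{+,-\}^3$. Given a face, we write $\sA,\sB,\sC,\sD$ for its four elements $[x]$, the two free signs being $(++)$, $(+-)$, $(-+)$ and $(--)$ respectively.

\begin{lemma} -- \label{lem-faces}
Suppose $q^2\ne1$. On each of the faces $x_1=+$, $x_2=+$, $x_3=+$ and $x_3=-$, we have $\sA\sD\in\k\,\sB\sC+\k\,\sC\sB$ in $\bA$.
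\end{lemma}

\proof Take first the face $x_1=+$. The weight space of $\bA_{2\omega_3}$ containing $\sA\sD$ has basis the standard monomials $\sD\sA$ and $\sC\sB$. Put $u_\sA=u_{\omega_3}$, $u_\sB=F_3u_\sA$, $u_\sC=F_2u_\sB$ and $u_\sD=F_3u_\sC$. Then
\begin{align*}
F_2F_3^{(2)}(u_\sA\otimes u_\sA)&=u_\sC\otimes u_\sB+q^2u_\sB\otimes u_\sC,\\
F_3F_2F_3(u_\sA\otimes u_\sA)&=u_\sD\otimes u_\sA+q\,u_\sC\otimes u_\sB+q\,u_\sB\otimes u_\sC+q^2u_\sA\otimes u_\sD .
\end{align*}
On these two vectors, $\sC\sB$ takes the values $(1,q)$ and $\sB\sC$ takes the values $(q^2,q)$. So $\sB\sC$ and $\sC\sB$ are linearly independent, and they span the weight space.

Now compose the resulting relation with $E_1$. In each of $\sA\sD$, $\sB\sC$ and $\sC\sB$, one factor has a weight pairing to $1$ with $\alpha_1^\vee$, and the other a weight pairing to $0$. So each product is sent to $q^\bullet$ times the corresponding product for the face $x_2=+$. In the same way, composing with $E_2$ leads from $x_2=+$ to $x_3=+$. Finally, composing with $E_3^{(2)}$ leads from $x_3=+$ to $x_3=-$. \qed

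Let $W'=\langle s_2,s_3\rangle$, a Weyl group of type $B_2$, and let $w'$ be its longest element. Let $u$ be either $s_2s_1$ or $w'$. For $\mu$ regular dominant, write $\cR_\mu(x,y)$ for the weight space of $\cR_\mu$ of weight $u(\mu-x\alpha_3-y\alpha_2)$.

\begin{lemma} -- \label{lem-multiplicities}
(i) For both choices of $u$, the dimensions of the spaces $\cR_\rho(x,y)$ include
\[
\begin{array}{c|ccccc}
(x,y)&(0,0)&(1,0)&(2,0)&(1,1)&(2,1)\\ \hline
\dim\cR_\rho(x,y)&1&1&0&2&2
\end{array}
\]
Moreover, $\dim\cR_{2\rho}(2,1)=3$ and $\dim\cR_{\rho+\omega_3}(3,2)=2$.\\
(ii) The elements $s_1s_2$, $s_1s_3s_2$, $s_1s_2s_3$ and $s_1s_3s_2s_3$ lie in $[v,w]$. The weight $s_1s_2\rho+s_1s_3s_2s_3\rho$ has multiplicity one in $\cR_{2\rho}$.\\
(iii) Every weight of $\bA_{\omega_3}$ has the form $\tau\omega_3$ with $\tau\in[v,w]$.
\end{lemma}

\proof Put $u_1=e$, $u_2=s_1$ and $u_3=s_2s_1$. Inspecting the subwords of $w$ gives $[v,w]\cap u_jW'=u_jZ_j$, where
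\[
Z_1=[s_2,w'],\qquad Z_2=[s_2,s_3s_2s_3],\qquad Z_3=[e,s_3s_2s_3].
\]
This gives the first claim of (ii). It also gives (iii), since $w\omega_3=-\omega_3$.

For $\mu$ regular, the $j$-th coordinate of $\tau\mu$ is maximal exactly when $\tau\in u_jW'$. Left multiplication by $u_j$ identifies $W'$ with an interval of $W$, and preserves bonds. So the weight spaces of $\cR_\mu$ with maximal $j$-th coordinate are counted by the paths of type $B_2$ supported in $Z_j$.

For $j=3$, these paths form the Demazure crystal of $s_3s_2s_3$. Put $\mu_i=\langle\mu,\alpha_i^\vee\rangle$. The elements of this crystal of weight $\mu-x\alpha_3-y\alpha_2$ have strings $(x-c,y,c)$, where
\[
0\le c\le\min\{\mu_3,2y,x\},\qquad y\le\mu_2+c,\qquad x-c\le\mu_3+2y-2c
\]
(see [Li3]). Counting the values of $c$ gives (i) for $u=s_2s_1$. We have $Z_1=w'Z_3$, and left multiplication by $w'$ reverses the order of $W'$ and preserves bonds. This gives (i) for $u=w'$.

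For $j=2$, the elements $s_2$, $s_3s_2$, $s_2s_3$, $s_3s_2s_3$ of $Z_2$ send the $B_2$-part of $\rho$ to the points
\[
(\tfrac12,\tfrac32),\quad(\tfrac12,-\tfrac32),\quad(-\tfrac12,\tfrac32),\quad(-\tfrac12,-\tfrac32).
\]
The two maximal chains of $Z_2$ triangulate this rectangle. So a path of given degree supported in $Z_2$ is determined by its weight, which completes (ii). \qed

\begin{theorem} -- \label{thm-no}
If $q$ is not a root of unity, then $R$ has no toric degeneration generated in degree one. If we only assume $q^2\ne1$, then $R$ has no such degeneration made of weight vectors.
\end{theorem}

\proof Suppose that $(f_s)_{s\in S}$ is a toric degeneration generated in degree one. Put $\nu(\sum c_sf_s)=\min\{s:\ c_s\ne0\}$ and $\nu(0)=\infty$. Then $\nu$ is a valuation on $R$.

\medskip
1. \emph{Extension of $\nu$ to $\cR$.} For a weight vector $f\in\cR_\mu$, let $n$ be the sum of the coordinates of $\mu$ in the basis $(\omega_i)$, and put
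\[
\tilde\nu(f)=\nu\bigl(f\,p_{v(n\rho-\mu)}\bigr).
\]
By Lemma \ref{lem-normal}, $\tilde\nu(fg)=\tilde\nu(f)+\tilde\nu(g)$. On each weight space, $\tilde\nu(f+g)\ge\min\{\tilde\nu(f),\tilde\nu(g)\}$. On each $\cR_{n\rho}$, the functions $\tilde\nu$ and $\nu$ differ by a constant. For $\tau\in[v,w]$, the product $p_{\tau\rho}=p_{\tau\omega_1}p_{\tau\omega_2}p_{\tau\omega_3}$ is non-zero in $R$, so its three factors have finite values. By Lemma \ref{lem-multiplicities}(iii), all the values $\langle x\rangle=\tilde\nu([x])$ are finite.

\medskip
2. \emph{Reduction to weight vectors.} Suppose that $q$ is not a root of unity. Consider the three elements
\[
p_{v\rho},\qquad p_{v(\rho-\omega_1)}p_{w\omega_1},\qquad p_{v(\rho-\omega_2)}p_{w\omega_2}
\]
of $\cR_\rho$. They are non-zero by step 1. By Lemma \ref{lem-normal}, each of them, say $z$, satisfies $zf=\kappa(f)z$. Here $\kappa$ acts on the vectors of degree $n$ and weight $\theta$ by $q^{nc-(\xi,\theta)}$, with $c$ a constant, and $\xi$ is respectively
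\[
v\rho,\qquad v\rho-(\epsilon_1-\epsilon_3),\qquad v\rho-(\epsilon_1-\epsilon_2).
\]
These three vectors are linearly independent, so the three maps $\kappa$ separate the weight spaces in each degree. Also $\nu(\kappa(f))=\nu(f)$, since $\nu$ is a valuation. Hence every subspace $\{f\in\cR_{n\rho}:\ \nu(f)\ge s\}$ is spanned by weight vectors, and each $f_s$ may be replaced by a weight vector with the same value.

From now on we assume only that $q^2\ne1$ and that the $f_s$ are weight vectors. Then $\nu$ takes $\dim E$ finite values on each weight space $E$ of $R$. If $E$ has degree two, each of these values is the sum of the values of two weight vectors of degree one whose weights add up to that of $E$.

\medskip
3. \emph{Inequalities on faces.} For the face $x_j=\pm$, put
\[
y_{j\pm}=\tilde\nu(\sA)+\tilde\nu(\sD)-\tilde\nu(\sB)-\tilde\nu(\sC).
\]
Since $\tilde\nu(\sB\sC)=\tilde\nu(\sC\sB)$, Lemma \ref{lem-faces} gives $y_{1+}\ge0$, $y_{3+}\ge0$ and $y_{3-}\ge0$.

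We claim that $y_{2+}=0$. By Lemma \ref{lem-multiplicities}(ii), the non-zero products
\[
p_{s_1s_2\rho}\,p_{s_1s_3s_2s_3\rho}\qquad\text{and}\qquad p_{s_1s_3s_2\rho}\,p_{s_1s_2s_3\rho},
\]
which have the same weight, are proportional. Factor them by Lemma \ref{lem-normal}(i). They have the same factors of degrees $\omega_1$ and $\omega_2$. Their factors of degree $\omega_3$ are $\sA,\sD$ and $\sB,\sC$, for the face $x_2=+$. The claim follows.

We claim next that $y_{3+}\ne0$. Take $u=s_2s_1$. The elements $\sA,\sB,\sC,\sD$ of the face $x_3=+$ have weights $u(\omega_3-x\alpha_3-y\alpha_2)$ with $(x,y)=(0,0),(1,0),(1,1),(2,1)$. Let $X$ and $Y$ be the sets of finite values of $\tilde\nu$ on $\cR_\rho(2,1)$ and $\cR_\rho(1,1)$. Each has two elements. The spaces $\cR_\rho(2,1)\,\sC$ and $\cR_\rho(1,1)\,\sD$ have dimension two, because $\tilde\nu(\sC)$ and $\tilde\nu(\sD)$ are finite. Both lie in $\cR_{\rho+\omega_3}(3,2)$, so they are equal. Hence
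\[
X+\tilde\nu(\sC)=Y+\tilde\nu(\sD).
\]
Now consider $\cR_{2\rho}(2,1)$. Its weight has maximal third coordinate, and $\cR_\rho(2,0)=0$. So it is a sum of two weights of $\cR_\rho$ only as $(0,0)+(2,1)$ or as $(1,0)+(1,1)$. The lines $\cR_\rho(0,0)$ and $\cR_\rho(1,0)$ are spanned by $g\sA$ and $g\sB$, where $g=p_{u\omega_1}p_{u\omega_2}$. By step 2, the three finite values of $\tilde\nu$ on $\cR_{2\rho}(2,1)$ therefore lie in
\[
\bigl(X+\tilde\nu(g\sA)\bigr)\cup\bigl(Y+\tilde\nu(g\sB)\bigr).
\]
If $y_{3+}$ were zero, these two sets would coincide, and their union would have only two elements. So $y_{3+}>0$.

The same argument with $u=w'$ applies to the face $x_1=+$, with $\sD,\sC,\sB,\sA$ in place of $\sA,\sB,\sC,\sD$. It gives $y_{1+}>0$.

\medskip
4. \emph{Contradiction.} Put $m=\langle{-}{+}{-}\rangle+\langle{+}{-}{+}\rangle$. By step 3,
\begin{align*}
\langle{+}{-}{-}\rangle+\langle{-}{+}{+}\rangle-m&=y_{1+}-y_{2+}>0,\\
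\langle{-}{-}{+}\rangle+\langle{+}{+}{-}\rangle-m&=y_{3+}-y_{2+}>0,\\
\langle{-}{-}{-}\rangle+\langle{+}{+}{+}\rangle-m&=y_{1+}+y_{3-}>0.
\end{align*}
In the Bruhat order for $\omega_3$, the elements $({+}{-}{-})$ and $({-}{+}{+})$ are incomparable, with join $({-}{+}{-})$ and meet $({+}{-}{+})$. Their straightening relation is
\[
[{+}{-}{-}][{-}{+}{+}]=c\,[{-}{+}{-}][{+}{-}{+}]+c'\,[{-}{-}{+}][{+}{+}{-}]+c''\,[{-}{-}{-}][{+}{+}{+}],
\]
and $c\ne0$ by Theorem \ref{thm-minuscule}(i). So $[{-}{+}{-}][{+}{-}{+}]$, whose value is $m$, is a linear combination of three products whose values exceed $m$. This is impossible. \qed

\begin{remark} -- \rm
The algebra $R$ is Koszul by Theorem \ref{thm-law}, and Theorem \ref{thm-semitoric} degenerates it in degree one to a union of quantum toric varieties. So irreducibility is exactly the part of the conclusion of [RZ1] that fails for $R$. The example is not simply laced. We do not decide whether a similar one exists in a flag variety of type A.
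\end{remark}

\section*{References.}

{\small\parindent=0pt\parskip=2pt

[BW] H. Bao, W. Wang. Canonical bases in tensor products revisited. Amer. J. Math. 138 (2016), 1731--1738.

[Be] A. Berenstein. Group-like elements in quantum groups, and Feigin's conjecture. arXiv:q-alg/9605016.

[C] P. Caldero. Toric degenerations of Schubert varieties. Transform. Groups 7 (2002), 51--60.

[Ch] R. Chiriv\`\i. LS algebras and application to Schubert varieties. Transform. Groups 5 (2000), 245--264.

[CFL1] R. Chiriv\`\i, X. Fang, P. Littelmann. Seshadri stratifications and standard monomial theory. Invent. Math. 234 (2023), 489--572.

[CFL2] R. Chiriv\`\i, X. Fang, P. Littelmann. Seshadri stratification for Schubert varieties and standard monomial theory. Proc. Indian Acad. Sci. Math. Sci. 132 (2022).

[H] T. Hibi. Distributive lattices, affine semigroup rings and algebras with straightening laws. Adv. Stud. Pure Math. 11 (1987), 93--109.

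[K1] M. Kashiwara. On crystal bases of the $q$-analogue of universal enveloping algebras. Duke Math. J. 63 (1991), 465--516.

[K2] M. Kashiwara. Global crystal bases of quantum groups. Duke Math. J. 69 (1993), 455--485.

[K3] M. Kashiwara. The crystal base and Littelmann's refined Demazure character formula. Duke Math. J. 71 (1993), 839--858.

[K4] M. Kashiwara. Bases cristallines des groupes quantiques. Cours Sp\'ecialis\'es 9, Soc. Math. France, 2002.

[Ko] S. Kolb. The AS-Cohen-Macaulay property for quantum flag manifolds of minuscule weight. J. Algebra 319 (2008), 3518--3534.

[LLit] V. Lakshmibai, P. Littelmann. Richardson varieties and equivariant $K$-theory. J. Algebra 260 (2003), 230--260.

[LRes] V. Lakshmibai, N. Reshetikhin. Quantum flag and Schubert schemes. Contemp. Math. 134 (1992), 145--181.

[LR] T.H. Lenagan, L. Rigal. Quantum graded algebras with a straightening law and the AS-Cohen-Macaulay property for quantum determinantal rings and quantum grassmannians. J. Algebra 301 (2006), 670--702.

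[Li1] P. Littelmann. A Littlewood--Richardson rule for symmetrizable Kac--Moody algebras. Invent. Math. 116 (1994), 329--346.

[Li2] P. Littelmann. Paths and root operators in representation theory. Ann. of Math. 142 (1995), 499--525.

[Li3] P. Littelmann. Cones, crystals, and patterns. Transform. Groups 3 (1998), 145--179.

[Li4] P. Littelmann. Contracting modules and standard monomial theory for symmetrizable Kac--Moody algebras. J. Amer. Math. Soc. 11 (1998), 551--567.

[Lu] G. Lusztig. Introduction to quantum groups. Progress in Mathematics 110, Birkh\"auser, 1993.

[M] S. Morier-Genoud. Geometric lifting of the canonical basis and semitoric degenerations of Richardson varieties. Trans. Amer. Math. Soc. 360 (2008), 215--235.

[PP] A. Polishchuk, L. Positselski. Quadratic algebras. University Lecture Series 37, Amer. Math. Soc., 2005.

[Pr] R. Proctor. Bruhat lattices, plane partition generating functions, and minuscule representations. European J. Combin. 5 (1984), 331--350.

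[RZ1] L. Rigal, P. Zadunaisky. Quantum analogues of Richardson varieties in the grassmannian and their toric degeneration. arXiv:1107.1396.

[RZ2] L. Rigal, P. Zadunaisky. Quantum toric degeneration of quantum flag and Schubert varieties. arXiv:1902.07675.

[St] J. Stembridge. Minuscule elements of Weyl groups. J. Algebra 235 (2001), 722--743.

}

\end{document}
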